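# Homotopy invariance for the homology of twisted reductive groups over polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravo proved that PGL₂(k) → SU₃(k[t]) is an integral homology isomorphism. We extend this to reductive groups of every type and rank, twisted by an arbitrary finite group of automorphisms of the affine line. All characteristics are allowed, as is wild ramification, and the twisted group need not be quasi-split. We also determine exactly when Bravo's conjecture on quasi-split groups holds for the standard sector. Finally, we treat finite fields and Laurent polynomial rings.

## 1. Introduction

### Known results

Soulé [So] showed that a sector is a fundamental domain for G(k[t]) on its building when G is split and simply connected. Margaux [M] extended this to non-split k-groups. For infinite k, Knudson [K1, K2] proved that SLₙ(k) → SLₙ(k[t]) is an integral homology isomorphism. For finite fields, see [So, K3].

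The best result for groups defined over an infinite field k is due to Wendt [W, Theorem 1.1]. It gives the same isomorphism for connected reductive G, provided the order of the fundamental group of G is invertible in k.

For group schemes over k[t] that are not defined over k, the only case I know to have been treated is the isotropic SU₃ of k[√t]/k[t]. Building on [ABLL], Bravo [B1, Theorem 2.1] proved

$$H_*(\mathrm{PGL}_2(k);\mathbb Z)\cong H_*(\mathrm{SU}_3(k[t]);\mathbb Z).$$

The preprint assumes characteristic 0. The published version covers infinite k of characteristic ≠ 2; see the statement in [B2], which studies H¹ of the same group with nontrivial coefficients.

Bravo conjectured [B1, preprint, §1] that for every quasi-split simply connected group scheme over ℙ¹, a sector is a fundamental domain for the group of k[t]-points, and the homology is that of the stabiliser of its tip.

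### New results

Let G be a split connected reductive group over a field l. Fix a pinning (B, T, u_α), and let W be the Weyl group. Let h be the largest Coxeter number of a simple factor (h = 2 for a torus).

**Definition.** Let k be a field. An inclusion of groups Γ′ ⊂ Γ is a *k-equivalence* if the following holds.

- For infinite k: it induces an isomorphism on H\_\*(−; ℤ).
- For |k| = p^f: it induces an isomorphism on H\_\*(−; ℤ[1/p]), and H_j(Γ, Γ′; ℤ) = 0 whenever (2h−2)j < f(p−1).

Let a finite group Θ act on R = l[s] by ring automorphisms, and semilinearly on the group scheme G_R. Each θ ∈ Θ preserves l and sends s to some as + b. Put k = l^Θ and Γ = G(R)^Θ. If Θ is faithful on R, then R^Θ = k[t], and Γ is the group of k[t]-points of the twisted group scheme (Res_{R/k[t]} G_R)^Θ.

Call the action *constant* if it comes from a semilinear action on G over l. In the spirit of [Se], call it *completely reducible* if it is constant and some minimal Θ-stable parabolic subgroup of G (possibly G itself) has a Θ-stable Levi subgroup.

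**Theorem A.**

1. If the action is completely reducible, then G(l)^Θ ⊂ G(l[s])^Θ is a k-equivalence.
2. A constant action is completely reducible if it stabilises (B, T), or if the kernel of Θ → Aut(l) has order invertible in l.
3. If Θ is faithful on R, then *every* action becomes completely reducible after conjugation by an element of G(R). The resulting subgroup G(l)^Θ of Γ is unique up to conjugacy in Γ.

Now consider the setting of Bravo's conjecture. Let G be semisimple and simply connected. Let F/k(t) be a finite Galois extension with constant field l, whose Galois group Δ acts on G by pinned automorphisms. Every quasi-split simply connected k(t)-group 𝒢 arises in this way.

Let R be the integral closure of k[t] in F, and put 𝒢(k[t]) = G(R)^Δ. For a simple root α with stabiliser Δ_α, put R_α = R^{Δ_α}. The *standard sector* is the closed dominant cone in the standard apartment of 𝒢 over k((1/t)), with tip o given by the pinning. A *strict fundamental domain* meets each orbit exactly once.

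**Theorem B.** For any field k, the following are equivalent.

1. The standard sector is a strict fundamental domain for 𝒢(k[t]) on the building of 𝒢 over k((1/t)).
2. Every R_α is a polynomial ring in one variable over a field.

When they hold, the stabiliser of o is G(l)^Δ, and G(l)^Δ ⊂ 𝒢(k[t]) is a k-equivalence.

The implication (1) ⇒ (2) concerns the standard sector only. Some hypothesis is needed even if arbitrary sectors are allowed. For SU₃ attached to an affine elliptic curve, the quotient has a cusp for each element of Pic(R) [ABLL, Theorem 2.1].

**Examples.** For infinite k, the following maps are integral homology isomorphisms.

- **Groups with a μ_m-action.** Let H be any connected reductive k-group with an action of μ_m, where m is invertible in k, and let μ_m scale s. The map is H(k)^{μ_m} → H(k[s])^{μ_m}, with invariants taken under the group scheme. Apply Theorem A to Θ = μ_m(l) ⋊ Gal(l/k) for a large enough Galois extension l. The case m = 1 removes Wendt's hypothesis on the fundamental group.
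- **Quadratic twists.** For a separable quadratic cover t = φ(s), the quasi-split forms give Sp₂ₙ(k) → SU₂ₙ(k[t]) and F₄(k) → ²E₆(k[t]). They also give SO₂ₙ₊₁(k) → SU₂ₙ₊₁(k[t]) in characteristic ≠ 2, and Sp₂ₙ(k) → SU₂ₙ₊₁(k[t]) in characteristic 2. Bravo's theorem is the case SO₃ → SU₃.
- **Triality.** For any separable cubic cover t = φ(s), Galois or not, we get G₂(k) → 𝒢(k[t]), where 𝒢 is the associated triality form of Spin₈.

Theorem C in §8 extends Bravo's results on congruence subgroups and on SU₃(k[t, t⁻¹]) to all ranks.

The main difficulty is that, for wild actions, the fixed set of Θ in the building of G can be larger than the building of the twisted group. Section 4 isolates a suitable contractible part of it and proves one criterion, from which all the homological statements follow.

## 2. A vanishing lemma

The element σ in the next proof is taken from Schlichting [Sch], who builds on work of Nesterenko and Suslin.

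**Lemma 1.** Let a group Z act on a group N, and let λ: k\* → Z have central image. Suppose N has a finite λ(k\*)-stable central series in which each quotient embeds equivariantly in a k-vector space on which a ∈ k\* acts as a^j, for some 1 ≤ j ≤ b. Let 𝔽 be a prime field. Then H_q(Z; 𝔽) → H_q(Z ⋉ N; 𝔽) is an isomorphism in each of these cases:

- k is infinite;
- char 𝔽 ≠ char k;
- |k| = p^f and bq < f(p−1).

*Proof.* By Hochschild–Serre, it suffices to show that H\_\*(Z, H_i(N; 𝔽)) = 0 for 1 ≤ i ≤ q.

The quotients V_r of the series are vector spaces over the prime field of k. In characteristic 0 this holds because they are stable under multiplication by n^{−j} for all integers n ≥ 1. The spectral sequences of the central extensions give H_i(N; 𝔽) a finite k\*-stable filtration by subquotients of the modules ⊗_r H_{i_r}(V_r; 𝔽), where Σ i_r = i. These modules vanish if char 𝔽 ≠ char k.

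Assume the characteristics agree. Then H\_\*(V; 𝔽) is naturally one of the following (cf. [Br, V.6]):

- the exterior algebra on V, in characteristic 0;
- the divided power algebra on V in degree 1, in characteristic 2;
- the exterior algebra tensored with the divided power algebra on V in degree 2, otherwise.

Hence H_i(N; 𝔽) has a finite filtration by subquotients of tensor products over 𝔽 of k-vector spaces, on which a acts by

$$\rho(a)=a^{j_1}\otimes\dots\otimes a^{j_m},\qquad 1\le j_1+\dots+j_m\le bq .$$

Put n = bq. Choose a₀, …, aₙ ∈ k such that a_I = Σ_{i∈I} a_i is nonzero for every nonempty I. For infinite k this can be done inductively. For finite k, take the elements of an 𝔽_p-basis, each at most p−1 times. The element

$$\sigma=-\sum_{I\ne\emptyset}(-1)^{|I|}[a_I]\in\mathbb Z[k^*]$$

has augmentation 1.

The map ρ is the diagonal of a multi-additive map in at most n variables, and ρ(0) = 0. In the expansion of Σ_I (−1)^{|I|} ρ(a_I), each term omits one of the n+1 indices, so all terms cancel. Thus σ acts nilpotently on H_i(N; 𝔽).

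On the other hand, central elements of Z induce the identity on H\_\*(Z, −) [Br, III.8]. So σ acts on H\_\*(Z, H_i(N; 𝔽)) both nilpotently and as the identity, and this group is zero. ∎

## 3. The split building

Put 𝒜 = X\_\*(T) ⊗ ℝ, and let Q ⊂ 𝒜 be the closed dominant cone. Let n_w ∈ G(l) be the Tits lift of w ∈ W. The map w ↦ n_w commutes with pinned automorphisms.

For v ∈ 𝒜, let P_v = M_v ⋉ U_v be the parabolic subgroup whose Levi factor has the roots with α(v) = 0 and whose radical has those with α(v) > 0. The cocharacter λ_v = Σ_{α(v)>0} α^∨ is central in M_v, and

$$1\le\langle\alpha,\lambda_v\rangle\le 2h-2\qquad\text{if }\alpha(v)>0.\tag{1}$$

To see this, take v dominant, so that λ_v = 2ρ^∨ − 2ρ^∨_{M_v}. Use the Weyl group of M_v to make α antidominant for M_v (lower bound) or dominant for M_v (upper bound).

The weights of λ_v define a central series of U_v with vector group quotients. We call it the *weight filtration*.

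Let L ⊃ l be a complete discretely valued field, with valuation trivial on l. Write deg for minus the normalised valuation, and put 𝔪 = {deg < 0}. Let X be the enlarged Bruhat–Tits building of G over L. It is a complete CAT(0) space with apartment 𝒜 and origin o. The group G(l) fixes o, T(l) fixes 𝒜 pointwise, and n_w acts on 𝒜 as w.

We use the following standard facts [BT1, §§6–7; BT2; R].

**(B1)** An element u = ∏ u_α(c_α) of U_v(L) fixes x ∈ 𝒜 if and only if deg c_α ≤ α(x) for all α. If x and ux both lie in 𝒜, then ux = x.

**(B2)** If γ ∈ G(L) maps x ∈ 𝒜 to x′ ∈ 𝒜, then γ is an element of N_G(T)(L) taking x to x′, times a product of root elements fixing x. Checking on these factors gives the following consequence. In any representation of G over l, with a basis of weight vectors of weights μ_i,

$$\deg\gamma_{ij}\le\mu_i(x')-\mu_j(x).\tag{2}$$

**(B3)** The set X(M_v) = M_v(L)·𝒜 is the product of the reduced building of M_v with the subspace of 𝒜 killed by the roots of M_v. The translations x ↦ x + τv are therefore defined on it, and they commute with M_v(L). For v ≠ 0, the group P_v(L) fixes the end ξ_v of the ray ℝ₊v. Every geodesic line with forward end ξ_v has the form τ ↦ u(x + τv), with x ∈ X(M_v) and a unique u ∈ U_v(L).

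**(B4)** The link of the facet containing x ∈ 𝒜 is the Tits building of the reductive quotient at x, whose roots are the α with α(x) ∈ ℤ. In particular, if these are all roots of M_v, then X(M_v) is a neighbourhood of x in X.

**Lemma 2.** Let x, x′, v ∈ 𝒜, and let γ = n_w m u with m ∈ M_v(L) and u ∈ U_v(L). If γx = x′, then u fixes x, and n_w m(x + τv) = x′ + τ·wv for all τ ∈ ℝ.

*Proof.* We may assume w = 1 and v ≠ 0. Since γ fixes ξ_v, we have γ(x + τv) = x′ + τv for τ ≥ 0. For large τ, the element u fixes x + τv, so m(x + τv) = x′ + τv. By (B3) this then holds for all τ. At τ = 0 we get mx = γx, so ux = x. ∎

## 4. A criterion

Let a finite group Θ act on L, preserving l and deg, and act semilinearly on G over l. It then acts isometrically on X.

Fix a triangulation of X that refines the facets, is invariant under G(L) ⋊ Θ, and in which stabilisers of simplices fix them pointwise. To obtain one, tile the central factor of X by invariant polytopes and subdivide barycentrically. Then X^Θ, 𝒜 and Q are subcomplexes.

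Throughout this section we assume:

**(H)** Θ stabilises a standard parabolic P and its standard Levi subgroup M, and fixes only the origin in the reduced building of M.

Write θ = Int(g_θ)π_θ, where π_θ preserves the pinning and g_θ ∈ G^{ad}(l). The parabolic π_θ(P) is standard and conjugate to P, so it equals P. Hence π_θ(M) = M and g_θ ∈ (M/Z_G)(l).

Let A ⊂ 𝒜 be the subspace of vectors killed by the roots of M and fixed by all π_θ. By (H) and (B3),

$$X(M)^\Theta=A=\mathcal A\cap X^\Theta.\tag{3}$$

For v ∈ A, the groups P_v, M_v and U_v are Θ-stable, and λ_v is Θ-equivariant.

Call v ∈ A *regular* if M_v = M. The sum of the coroots of the radical of P is regular by (1). So no root outside M vanishes on A, and regular vectors are dense in A.

Call a flat A′ ⊂ X^Θ *full* if X^Θ coincides with A′ near each point of a dense subset of A′. By (B4) and (3), A is full. Put

$$Y=G(L)^\Theta\cdot A .$$

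**Lemma 3.** For every regular v we have Y = U_v(L)^Θ·A. The complex Y is contractible and contains every full flat.

*Proof.* If M = G, then X^Θ = A and there is nothing to prove. Otherwise v ≠ 0.

Let A′ be a full flat, and let y ∈ A′ be a point near which X^Θ = A′. The ray from y to ξ_v is fixed by Θ, so it starts inside A′. Prolong it backwards by a straight ray in A′. The result is a local geodesic, hence a geodesic line, and Θ fixes it pointwise.

Write this line as u(x + τv) as in (B3), with y = ux. By uniqueness, u is Θ-fixed. Therefore x ∈ X(M)^Θ = A.

Thus the closed subcomplex U_v(L)^Θ·A contains a dense subset of A′, and so contains A′. Every G(L)^Θ-translate of A is full, so Y = U_v(L)^Θ·A.

A finite subcomplex of Y lies in finitely many flats u_iA with u_i ∈ U_v(L)^Θ. The geodesic flow towards ξ_v sends u_i a to u_i(a + τv). By (B1), it moves the subcomplex into A in finite time. Hence Y is contractible. ∎

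Fix z ∈ A. For regular v, let E_v be the group of elements ∏ u_α(c_α) of U_v(L)^Θ with deg c_α < α(z) for all α.

**Proposition 4.** Let k be a subfield of l^Θ, and let Γ be a subgroup of G(L)^Θ. Assume:

- **(i)** U_v(L)^Θ = (Γ ∩ U_v(L))·E_v for every regular v.
- **(ii)** If γ ∈ Γ maps x ∈ A to x′ ∈ A, and v = x − z, then γ = n_w m u with wv = x′ − z, m ∈ M_v(L) and u ∈ Γ ∩ U_v(L).
- **(iii)** λ_v(k\*) ⊂ Γ for all v ∈ A. If k is finite, the stabilisers Γ_x for x ∈ A are finite.

Then Y = Γ·A, and Γ_z ⊂ Γ is a k-equivalence.

*Proof.* **Step 1: Y = Γ·A.** This adapts Soulé's local argument. Since Y is connected and Γ-stable, it suffices to show that a closed simplex σ of Y with a vertex x ∈ A lies in Γ·A.

Choose a regular v close to x − z, so that α(v) > 0 implies α(x) ≥ α(z). By Lemma 3, σ = uσ′ with u ∈ U_v(L)^Θ and σ′ ⊂ A. By (B1), u fixes x, so x ∈ σ′.

Write u = de as in (i). The coordinates of e satisfy deg c_α < α(z) ≤ α(x). No wall separates two points of σ′ strictly, so deg c_α ≤ α(y) for all y ∈ σ′. Thus e fixes σ′, and σ = dσ′ ⊂ Γ·A.

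**Step 2: orbits.** The subcomplex Y′ = Γ_z·A is a union of flats through z, so it is contractible.

In the situation of (ii), the element g = n_w m = γu⁻¹ belongs to Γ. By Lemma 2 with τ = 0 and τ = −1, it maps x to x′ and fixes z. So points of A in one Γ-orbit lie in one Γ_z-orbit.

Apply this to barycentres and use Step 1. The inclusion Y′ ⊂ Y then induces a bijection from the Γ_z-orbits of simplices of Y′ to the Γ-orbits of simplices of Y.

**Step 3: stabilisers.** Take x′ = x in (ii). Then w fixes v, so n_w ∈ M_v(l). Lemma 2 gives

$$\Gamma_x=Z\ltimes N,\qquad Z=\Gamma_x\cap M_v(L),\quad N=\Gamma_x\cap U_v(L).$$

By (B3), Z also fixes z = x − v. Therefore Γ_x ∩ Γ_z = Z ⋉ (N ∩ Γ_z).

The group λ_v(k\*) is central in Z. Intersect the weight filtration with N and with N ∩ Γ_z. By (1), Lemma 1 applies to both groups with b = 2h − 2. In the cases it lists, both Γ_x and Γ_x ∩ Γ_z have the 𝔽-homology of Z.

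By universal coefficients, Γ_x ∩ Γ_z ⊂ Γ_x is a k-equivalence. For the integral range over finite k, we use here that the relative homology groups are finitely generated, by (iii).

**Step 4.** Both Y and Y′ are contractible. By Step 2, the relative form of the equivariant homology spectral sequence [Br, VII.7] reads

$$E^1_{ij}=\bigoplus_{x}H_j(\Gamma_x,\Gamma_x\cap\Gamma_z)\ \Longrightarrow\ H_{i+j}(\Gamma,\Gamma_z).$$

Here x runs over the barycentres of representatives in A of the orbits of i-simplices. Step 3 now gives the result. ∎

## 5. Two algebraic lemmas

These lemmas will be used to verify (i) and (ii).

**Lemma 5.** Let L = l((1/s)) and z, v ∈ 𝒜. Let D̃ ⊂ U_v(L) consist of the elements whose α-coordinates lie in ⊕_{n≥α(z)} l sⁿ. Let Ẽ consist of those whose α-coordinates have degree < α(z). Then D̃ and Ẽ are subgroups, and each element of U_v(L) is uniquely a product de with d ∈ D̃ and e ∈ Ẽ. Consequently, if a group of automorphisms preserves D̃ and Ẽ, the two factors of a fixed element are fixed.

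*Proof.* They are subgroups by the commutator relations, and they intersect trivially. We have L = (⊕_{n≥α(z)} l sⁿ) ⊕ {deg < α(z)}. So an element in one term of the weight filtration can be written as d u′ e, with u′ in the next term. Induction gives existence. ∎

The next lemma is a form of the uniqueness of Harder–Narasimhan filtrations.

**Lemma 6.** Let S be an l-subalgebra of L, let v, v′ ∈ 𝒜, and let γ ∈ G(S). Suppose that in every representation, with a weight basis,

- γ_{ij} = 0 whenever μ_i(v′) < μ_j(v), and
- (γ⁻¹)_{ij} = 0 whenever μ_i(v) < μ_j(v′).

Then γ = n_w m u with wv = v′, m ∈ M_v(S) and u ∈ U_v(S). Any semilinear automorphism of G_S that fixes γ and stabilises M_v, U_v and M_{v′} also fixes u.

*Proof.* Let v₊ and v′₊ be the dominant conjugates of v and v′. In the irreducible representation of highest weight ω, the maximum of μ_j(v) is ω(v₊). No column of γ is zero, so ω(v₊) ≤ ω(v′₊). By symmetry, equality holds for all dominant ω. Thus v′ = wv for some w.

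In a faithful representation, n_w⁻¹γ preserves the filtration by the sums of weight spaces with μ(v) ≥ r. The stabiliser of this filtration in G(L) contains P_v(L), and it contains no u_α(1) with α(v) < 0. So it equals P_v(L). Hence n_w⁻¹γ ∈ P_v(S) = M_v(S)U_v(S).

Finally, u is the unique element of U_v(S) with u⁻¹M_v u = γ⁻¹M_{v′}γ. This gives the last assertion. ∎

## 6. Proof of Theorem A

Take L = l((1/s)).

**Part 1.** After conjugating by G(l), we may assume that Θ stabilises a standard pair (P, M), with P minimal among Θ-stable parabolics. Then M has no proper Θ-stable parabolic.

Suppose Θ fixed a point other than the origin in the reduced building of M. It would then fix a direction at the origin. By (B4) it would stabilise a proper parabolic of M, a contradiction. So (H) holds.

Apply Proposition 4 with z = o. In Lemma 5 we have D̃ = U_v(R) and Ẽ = U_v(𝔪). Both are Θ-stable, which gives (i).

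A polynomial of negative degree is zero. So (2), applied to γ and γ⁻¹, gives the hypotheses of Lemma 6 with S = R. This proves (ii).

Inequality (2) also shows that Γ_o = G(l)^Θ, and that stabilisers are finite when k is finite. Since λ_v is Θ-equivariant, (iii) holds. This proves Part 1.

For Θ = 1, the argument recovers Soulé's theorem for all split reductive G, in the following form.

**(S)** X = G(R)·Q, and the stabiliser of o in G(R) is G(l). If γ ∈ G(R) maps q ∈ Q to q′ ∈ Q, then q = q′ and γ ∈ P_q(R).

**Stable Levi subgroups.** Let S be l or R. Let Θ act semilinearly on G_S and stabilise a standard parabolic P = P_v. Suppose some c ∈ S has Σ_θ θ(c) = 1. We claim that P has a Θ-stable Levi subgroup over S.

As in §4, θ = Int(g_θ)π_θ, where π_θ preserves the pinning and P, and now g_θ ∈ (P/Z_G)(S). So Θ preserves the weight filtration of U_v(S). The quotients are S-modules with semilinear Θ-action, and averaging against c shows that H¹(Θ, −) vanishes on them.

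The Levi subgroups of P over S form a torsor under U_v(S). Lifting a fixed point step by step along the filtration proves the claim.

**Part 2.** The first case is immediate. In the second, an element c ∈ l as above exists, because Tr_{l/k} is surjective and the kernel has invertible order. Apply the claim to a minimal Θ-stable parabolic.

**Part 3.** We first show that the trace R → R^Θ is surjective. Let I be the kernel of Θ → Aut(l), and let I₁ ⊂ I be the subgroup of translations s ↦ s + b.

- I₁ acts freely on the affine line, so R → R^{I₁} has surjective trace.
- I/I₁ embeds in l\*, so its order is invertible in l.
- Θ/I = Gal(l/k), and Tr_{l/k} is surjective.

Composing the three traces gives the element c.

Choose a minimal Θ-stable parabolic subgroup scheme P of G_R. Since R is a principal ideal domain, P is G(R)-conjugate to a standard parabolic. By the claim, after conjugation Θ stabilises a standard pair (P, M). Then g_θ ∈ (M/Z_G)(R).

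The finite group Θ has a fixed point in the reduced building of M. By (S), after conjugating by M(R), this is a point q of the dominant cone of M. Let ḡ_θ be the image of g_θ in M^{ad}(R). Then ḡ_θπ_θ q = q, and π_θ q is dominant. By (S) for M^{ad}, we have π_θ q = q, and ḡ_θ lies in the parabolic attached to q.

That parabolic is therefore Θ-stable. By minimality of P, the point q is the origin. Hence ḡ_θ ∈ M^{ad}(l).

So g_θ is a morphism from the affine line to a fibre of M/Z_G → M^{ad}. Over an algebraic closure, such a fibre embeds in a torus, so g_θ is constant. Thus the action is constant, and the pair (P, M) shows that it is completely reducible.

For uniqueness, suppose the action and its conjugate by g ∈ G(R) are both completely reducible. The two subgroups of Γ in question are Γ_o and Γ_{go}. The point go lies on a full flat. By Lemma 3 and Proposition 4, go = γx with γ ∈ Γ and x ∈ A. By (S), x = o. So the two subgroups are conjugate by γ. ∎

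**Remark.** Complete reducibility cannot be dropped from Part 1. Let k be infinite of characteristic p, and let u(c) denote the upper unitriangular matrix in SL₂ with entry c. Let ℤ/p act by g(s) ↦ u(1)g(s+1)u(−1). Conjugation by u(s) identifies Γ with the perfect group SL₂(k[s^p − s]). The constant subgroup is the abelian group {±1} × k, so H₁ already differs.

## 7. Proof of Theorem B

Fix a place of F above ∞, with completion L and decomposition group Θ ⊂ Δ. Then (H) holds for (P, M) = (B, T), and A = 𝒜^Θ.

By quasi-split descent [BT1, §9.1; BT2, §4.2], the building of 𝒢 over L^Θ = k((1/t)) is the subset Y = G(L)^Θ·A of X. The standard sector is C = A ∩ Q.

Let U be the unipotent radical of B, and put

$$\Gamma=G(R)^\Delta,\qquad D=U(R)^\Delta,\qquad E=U(\mathfrak m)^\Theta .$$

Suppose γ ∈ Γ maps x ∈ 𝒜^Δ to x′ ∈ 𝒜^Δ. Transporting by Δ shows that γx = x′ in the building at every place above ∞. So (2) holds at all these places. An element of R of degree ≤ 0 at all of them is constant, and it is zero if these degrees are negative. We conclude:

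**(∗)** Lemma 6 applies to such γ, with S = R, v = x and v′ = x′. Also Γ_o = G(l)^Δ, and Γ_x is finite if k is finite.

### (2) implies (1) and the homological statement

The field F_α = F^{Δ_α} has a single place above ∞. So Θ is transitive on each Δ-orbit of simple roots, and A = 𝒜^Δ.

For x ∈ A, the shortest w with wx ∈ Q is unique. It is therefore Δ-fixed, and n_w ∈ Γ_o. Thus A = W^Δ·C.

Take z = o. Conditions (ii) and (iii) follow from (∗) and the Δ-equivariance of λ_v. After conjugating by the n_w with w ∈ W^Δ, condition (i) reduces to

$$U(L)^\Theta=D\cdot E.\tag{4}$$

A relative root a is the restriction of a root to A. Let U_{(a)} be generated by the root groups whose roots restrict to a or 2a. We first show that

$$U_{(a)}(L)^\Theta=U_{(a)}(R)^\Delta\cdot U_{(a)}(\mathfrak m)^\Theta.\tag{5}$$

Conjugating by the relative Weyl group W^Δ, we may assume that a is α|_A or 2α|_A with α simple. The orbit Δα spans a Dynkin diagram of type A₁ⁿ or A₂ⁿ. Both Δ and Θ permute its components transitively.

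Project to the component containing α. The image U′ of U_{(a)} is 𝔾_a, or the unitriangular group of SL₃, or the centre of the latter. Write R_α = l_α[s]. The projection identifies the three groups in (5) with the fixed points of a single group of order at most 2 on

$$U'\big(l_\alpha((1/s))\big),\qquad U'(l_\alpha[s]),\qquad U'\big(s^{-1}l_\alpha[[1/s]]\big).$$

So (5) follows from Lemma 5.

Now filter U by root height. The Θ-fixed points of the j-th term are generated by the groups U_{(a)}(L)^Θ of height at least j. The successive quotients are abelian. By (5), a fixed element of the j-th term can therefore be written as d u′ e, with d ∈ D, e ∈ E and u′ a fixed element of the next term. Induction proves (4).

Proposition 4 now gives the homological statement and Y = Γ·A = Γ·C. By (∗), two points of C in one Γ-orbit are W-conjugate. Both are dominant, so they are equal.

### (1) implies (2)

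We first prove (4). Let u ∈ U(L)^Θ, and let λ = 2ρ^∨ ∈ 𝒜^Δ. Put

$$J=\{\tau\in\mathbb R:\ d^{-1}u\text{ fixes }\tau\lambda\text{ for some }d\in D\}.$$

If J contains a negative number, then the corresponding d⁻¹u lies in E by (B1), as required.

Suppose J contains no negative number. By (B1), J is a nonempty union of closed half-lines whose endpoints lie in a fixed discrete subgroup of ℝ. So J has a minimum τ₀ ≥ 0. Replacing u by a suitable d⁻¹u, we may assume that u fixes x = τ₀λ ∈ C.

Put x₁ = (τ₀ − ε)λ. Take ε > 0 so small that x lies in the smallest closed simplex containing x₁. By (1), ux₁ = γy with γ ∈ Γ and y ∈ C. The element γ⁻¹u maps that simplex into the subcomplex C. So γ⁻¹x ∈ C, and strictness gives γx = x.

We claim that γy ∈ D·A.

- If τ₀ > 0, then (∗) gives γ ∈ B(R)^Δ = D·T(R)^Δ. The group T(R)^Δ preserves A.
- If τ₀ = 0, then γ ∈ G(l)^Δ. Its Bruhat normal form γ = d n_w b is unique, so its factors are Δ-fixed. The element b ∈ B(l) fixes y, and n_w preserves A.

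Thus d⁻¹ux₁ ∈ A for some d ∈ D. By (B1), d⁻¹u fixes x₁. This contradicts the minimality of τ₀, and (4) is proved.

Now fix a simple root α. Taking the coordinates indexed by Δα gives a homomorphism

$$U(L)^\Theta\longrightarrow\Big(\prod_{\Delta\alpha}L\Big)^{\Theta}=F_\alpha\otimes_{k(t)}k((1/t)).$$

It is surjective by the additive Hilbert 90, applied along the height filtration of the kernel. It sends D into R_α. It sends E into the product 𝔪_α of the maximal ideals at the places of F_α above ∞. By (4),

$$F_\alpha\otimes_{k(t)} k((1/t))=R_\alpha+\mathfrak m_\alpha .$$

This says that H¹(𝒪(−D_∞)) = 0 on the regular projective curve of F_α, where D_∞ is the reduced divisor above ∞. Also H⁰(𝒪(−D_∞)) = 0.

Riemann–Roch over the constant field l_α of F_α now gives deg D_∞ + g = 1, where g is the genus. Hence g = 0 and D_∞ is a rational point. Therefore R_α = l_α[s]. ∎

## 8. Parahoric level and Laurent polynomials

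Return to the setting of Theorem A. Assume that G is semisimple and simply connected, that the action is completely reducible with (P, M) standard, and that θ(s) ∈ l\*s for all θ.

The group Λ = G(l[s, s⁻¹])^Θ acts on the building X over l((1/s)) and on the building X⁰ over l((s)). Identify 𝒜 with the standard apartment of X⁰ with the opposite sign, so that u_α(c) fixes z ∈ X⁰ exactly when ord_s c ≥ α(z).

For z ∈ A, let Λ^z be the stabiliser in Λ of z ∈ X⁰. Let G_z be the group generated by T(l) and the elements u_α(c s^{α(z)}), where c ∈ l and α(z) ∈ ℤ. The proof below shows that G_z is Θ-stable and is a copy of the l-points of the reductive quotient at z.

**Theorem C.**

1. For every z ∈ A, the inclusion G_z^Θ ⊂ Λ^z is a k-equivalence.
2. Suppose also that k is infinite, and that Θ is faithful on R and preserves the pinning. Then there is a spectral sequence
$$E^1_{ij}=\bigoplus_{\dim\sigma=i}H_j(G_{z_\sigma}^\Theta;\mathbb Z)\ \Longrightarrow\ H_{i+j}(\Lambda;\mathbb Z).$$
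Here σ runs over the faces of one alcove of the twisted group, z_σ is an interior point of σ, and d¹ is the alternating sum of the maps induced by inclusions.

*Proof.* **Part 1.** If γ fixes z ∈ X⁰, then (2) gives

$$\operatorname{ord}_s\gamma_{ij}\ge\mu_i(z)-\mu_j(z).\tag{6}$$

The group G_z fixes z in both buildings and surjects onto the reductive quotient at z ∈ X. An element γ in the kernel of that reduction satisfies deg(γ − 1)_{ij} < μ_i(z) − μ_j(z). If it has Laurent polynomial entries and satisfies (6), it is therefore trivial. So G_z is the joint stabiliser in G(l[s, s⁻¹]) of the two copies of z.

It remains to check Proposition 4 for Γ = Λ^z.

In Lemma 5, D̃ is the stabiliser of z ∈ X⁰ in U_v(l[s, s⁻¹]). The group Ẽ consists of the elements of U_v(L) that fix z − εv ∈ X for some ε > 0. Both are Θ-stable, which gives (i).

Let γ ∈ Λ^z map x ∈ A to x′ ∈ A in X. A nonzero Laurent polynomial has ord_s ≤ deg. By (2) and (6), γ_{ij} ≠ 0 therefore implies μ_i(x′ − z) ≥ μ_j(x − z). The corresponding statement holds for γ⁻¹.

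Lemma 6 now gives γ = n_w m u with u ∈ Λ. Lemma 2, applied in X⁰, shows that u ∈ Λ^z. This is (ii). Condition (iii) follows as before, using (2) and (6) for finiteness.

**Part 2.** The building of the quasi-split twisted group at s = 0 is Y⁰ = G(l((s)))^Θ·A. The proof of Theorem A(1), with s⁻¹ in place of s, gives Y⁰ = Λ·A.

There is a Θ-stable decomposition

$$l((s))^*=l[s,s^{-1}]^*\times(1+s\,l[[s]]),$$

and a similar one at ∞. So the affine Weyl groups of the twisted group at 0 and at ∞ are both induced by the subgroup of Λ generated by T(l[s, s⁻¹])^Θ and the n_w with w ∈ W^Θ. This subgroup acts in the same way on the two copies of A. In particular, the two copies have the same facets.

Since G is simply connected, a closed alcove is a strict fundamental domain for G(l((s)))^Θ on Y⁰. By the preceding paragraphs it is also one for Λ. In both buildings, the stabiliser of a point fixes its closed facet. So the groups Λ^z and G_z^Θ depend only on the face containing z, and they increase on passing to smaller faces.

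Substituting Part 1 into the equivariant spectral sequence for Λ acting on Y⁰ gives the result. ∎

For SU₃ with t = s², the alcove is an edge. Its groups are PGL₂(k) and SL₂(k) at the vertices and k\* on the edge. Theorem C then specialises to Theorems 2.2–2.4 of the preprint [B1].

## References

- [ABLL] L. Arenas-Carmona, C. Bravo, B. Loisel, G. Lucchini Arteche, *Quotients of the Bruhat–Tits tree by arithmetic subgroups of special unitary groups*, arXiv:2107.00589.
- [B1] C. Bravo, *On the homology of special unitary groups over polynomial rings*, J. Algebra 696 (2026), 139–167; preprint arXiv:2504.06233.
- [B2] C. Bravo, *Cohomology of special unitary groups and congruence subgroups*, arXiv:2604.03887.
- [Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.
- [BT1] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local I*, Publ. Math. IHÉS 41 (1972).
- [BT2] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local II*, Publ. Math. IHÉS 60 (1984).
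- [K1] K. Knudson, *The homology of SL₂(F[t,t⁻¹])*, J. Algebra 180 (1996).
- [K2] K. Knudson, *The homology of special linear groups over polynomial rings*, Ann. Sci. École Norm. Sup. 30 (1997).
- [K3] K. Knudson, *Unstable homotopy invariance for finite fields*, Fund. Math. 175 (2002).
- [M] B. Margaux, *The structure of the group G(k[t]): variations on a theme of Soulé*, Algebra Number Theory 3 (2009).
- [R] G. Rousseau, *Euclidean Buildings: Geometry and Group Actions*, EMS, 2023.
- [Sch] M. Schlichting, *Euler class groups, and the homology of elementary and special linear groups*, arXiv:1502.05424.
- [Se] J.-P. Serre, *Complète réductibilité*, Séminaire Bourbaki, exposé 932.
- [So] C. Soulé, *Chevalley groups over polynomial rings*, in *Homological Group Theory*, LMS Lecture Notes 36, 1979.
- [W] M. Wendt, *On homology of linear groups over k[t]*, arXiv:1011.5110.
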